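\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Splitting and Transport of a Bose-Einstein Condensate of Unknown\\
Non-Linearity far beyond the Self-Trapping Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a single pulse of tunneling and energy bias can split or transport a Bose-Einstein condensate in a double well for all values of the non-linearity $U$ in an arbitrarily wide interval, attractive and repulsive. This holds however small the peak tunneling rate $\Omega_0$ and the peak bias $\epsilon_0$ are. In the two-mode approximation we prove that any prescribed population imbalance is reached with arbitrarily small error, uniformly in $U$. By contrast, adiabatic following of the dark variable of Ottaviani \textit{et al.} [Phys. Rev. A \textbf{81}, 043621 (2010)] is confined to $|U|\le\max(2\Omega_0,\epsilon_0)$. The construction locks the relative phases to a chirped modulation of the barrier and then uses the non-linearity itself to imprint $U$-dependent phases. For equal splitting the pulse is explicit. The same pulses work in second quantization for all sufficiently large atom numbers.
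\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) in a double well is a Josephson junction whose resonance condition depends on its own populations. When the interaction energy is large compared with the tunneling rate, the first atoms that tunnel detune the wells and the condensate remains self-trapped \cite{Smerzi,Albiez}. A known non-linearity can be canceled by a large enough time-dependent bias \cite{ChenBan,DouWei}. However, the non-linearity is proportional to the atom number and to the scattering length, so it is desirable to have pulses that work without knowing it.

The usual route to such robustness is adiabatic passage, which is limited by the appearance of additional non-linear stationary states \cite{WuNiu}. Building on Ref.~\cite{Vitanov}, Ottaviani \textit{et al.} \cite{Ottaviani} described the passage through a dark variable. For a peak bias $\epsilon_0=1.5\,\Omega_0$, they found numerically that splitting succeeds for $-0.12<U/\Omega_0<1.5$ and transport for $-2<U/\Omega_0<1.4$. Later work has improved the robustness of this and related models by composite passage \cite{DouCao} and inverse engineering \cite{Zhu}, and has bounded the transfer when the drive is uncertain \cite{AbdRabbou}. An adiabatic theorem is now also available for ground states of the repulsive Gross-Pitaevskii equation \cite{Bachmann}.

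Steering a continuum of systems with one pulse is the subject of ensemble control. For linear quantum systems it has been achieved by Lie brackets and polynomial approximation \cite{LiKhaneja,Beauchard} and by chirped pulses \cite{Robin,Liang}. The general criterion of Ref.~\cite{Agrachev} for non-linear continua concerns systems without drift. Here the drift is non-linear, unknown, and much stronger than both controls, so it cannot be refocused by fast rotations.

In this paper we prove that the plateaus of Ref.~\cite{Ottaviani} can nevertheless be made arbitrarily wide, for every splitting ratio, without raising the peak tunneling rate or the peak bias. To our knowledge this is the first uniform controllability result for the junction in this regime. We borrow two ideas. One is autoresonance, the phase locking of a non-linear oscillator to a weak chirped drive \cite{Fajans,Kalyakin}, which has been applied to non-linear couplers \cite{Barak}. The other is the polynomial method of Li and Khaneja \cite{LiKhaneja}. Neither suffices alone: autoresonance fails near $U=0$ and leaves an imbalance that depends on $U$, while the polynomial method needs reversible motions. The main observation is that reversible motions become available once the condensates are locked.

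Section~II introduces the model, derives the limit on adiabatic following, and states the theorem. Section~III develops three tools for the control of tunneling. Section~IV combines them into protocols and treats finite atom numbers. Section~V discusses the scope of the results. The locking estimate is proved in Appendix~A.

\section{Model}

In the two-mode approximation the BEC is described by a unit vector $s=(u,v,w)$. Here $w$ is the population of the right well minus that of the left well, and $(u+iv)/2$ is the coherence between the wells. With $\hbar=1$ and $\kappa=2\Omega$, the equations of motion are \cite{Smerzi,Ottaviani}
\begin{equation}
\begin{gathered}
\dot u=-(\epsilon+Uw)v,\qquad \dot v=(\epsilon+Uw)u-\kappa w,\\
\dot w=\kappa v .
\end{gathered}
\label{bloch}
\end{equation}
Writing $u+iv=\rho e^{i\varphi}$ with $\rho=\sqrt{1-w^2}$, they become $\dot\varphi=\partial_wH$ and $\dot w=-\partial_\varphi H$, where
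\begin{equation}
H=\epsilon w+\tfrac12Uw^2+\kappa\rho\cos\varphi .
\end{equation}
They are invariant under each of the reflections
\begin{align}
(u,U,\epsilon)&\mapsto(-u,-U,-\epsilon),\label{sym1}\\
(v,w,\epsilon)&\mapsto(-v,-w,-\epsilon).\label{sym2}
\end{align}

The BEC starts in the left well, at $s_L=(0,0,-1)$. The non-linearity is constant in time and is only known to lie in $K=[-U_*,U_*]$. A pulse $(\kappa(t),\epsilon(t))$ is \emph{admissible} if it is piecewise continuous, has finite duration, and obeys
\begin{equation}
0\le\kappa(t)\le\kappa_0=2\Omega_0,\qquad|\epsilon(t)|\le\epsilon_0 .
\end{equation}

Let us first see how far adiabatic following can go. The stationary solutions satisfy $v=0$ and $(\epsilon+Uw)u=\kappa w$, so $u\ne0$ whenever $\kappa>0$. Linearizing Eqs.~(\ref{bloch}) on the sphere gives eigenvalues with
\begin{equation}
\lambda^2=\kappa(Uu-\kappa)-(\epsilon+Uw)^2=\kappa Uu-\kappa^2/u^2 .
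\end{equation}
Consider a continuous branch of such solutions that leaves $s_L$ when tunneling is switched on and contains no saddle. If $|U|>\epsilon_0$, the stationarity condition forces $Uu>0$ at the start, and this sign persists while $\kappa>0$. Then $\lambda^2\le0$ gives $|u|^3\le\kappa/|U|$. Hence, for $|U|>\max(\kappa_0,\epsilon_0)$,
\begin{equation}
w\le-\sqrt{1-(\kappa_0/|U|)^{2/3}}
\label{limit}
\end{equation}
along the whole branch, which returns to $s_L$ when tunneling is switched off. No choice of pulse shapes lets the dark variable split or transport such a BEC. Our main result is that general pulses have no such limit.

\medskip\noindent
\emph{Theorem. Let $\Omega_0,\epsilon_0,U_*,\eta>0$ and $w_*\in[-1,1]$. There is an admissible pulse, independent of $U$, for which the solution of Eqs.~(\ref{bloch}) starting at $s_L$ satisfies}
\begin{equation}
\max_{|U|\le U_*}|w(t_{out};U)-w_*|<\eta .
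\label{main}
\end{equation}

\noindent
Equal splitting and transport are the cases $w_*=0$ and $w_*=1$. The pulse can be taken smooth. Indeed, by Gronwall's inequality, a change of the controls that is small in $L^1$ changes all final states uniformly little.

\section{Phase-Locked Control of Tunneling}

We follow all values of $U$ at once and regard a pulse as a continuous map of $K\times S^2$. For compact subsets $A$ and $B$ we write $A\to B$ if, for every $\eta'>0$, some admissible pulse takes every point of $A$ to within $\eta'$ of $B$. This relation is transitive. To see this, choose the later pulse first, and use its uniform continuity to fix the accuracy required of the earlier one.

Two kinds of sets will appear. A compact set $R$ is \emph{dephased} if it is invariant under all shifts of $\varphi$, so that it only records populations. To define the second kind, let
\begin{equation}
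g(U)=\max(U/3,\,-U).
\end{equation}
A \emph{locked family} of frequency $\nu>0$ is the graph $\Gamma$ of a continuous function $U\mapsto(w,\varphi)$ such that $w$ has a fixed sign, $|w|<1$, and
\begin{equation}
g(U)\,|w(U)|=\nu .
\end{equation}
Its domain consists of at most two closed intervals, one on each side of $U=0$. On such a family the precession frequency $Uw$ takes a single value $x_+$ for $U>0$ and a single value $x_-$ for $U<0$. These have opposite signs, with $|x_+|=3\nu$ and $|x_-|=\nu$. Free evolution ($\kappa=\epsilon=0$) during a multiple of $2\pi/\nu$ therefore restores the whole family.

\bigskip\noindent
\emph{Tool 1: Locking by a chirped barrier.} Fix $0<\delta\le1/10$ and $0<\omega\le\min(\epsilon_0,U_*/4)$. For $-U_*/\mu\le t\le0$, apply
\begin{equation}
\begin{gathered}
\epsilon=\omega,\qquad\kappa=2a(1+\cos\psi),\\
\psi=2\omega t-\tfrac12\mu t^2,\qquad\mu=a^{7/5}.
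\end{gathered}
\label{chirp}
\end{equation}
We prove in Appendix~A that, as $a\to0$, these pulses realize
\begin{equation}
K\times\{s_L\}\to\Gamma_{in}\cup R_{in}.
\label{lock}
\end{equation}
Here $\Gamma_{in}$ is the locked family
\begin{equation}
w=-\omega/g(U)\quad\text{for}\quad(1-\delta)g(U)\ge\omega,
\end{equation}
with $\varphi=\pi$ for $U>0$ and $\varphi=0$ for $U<0$. The remaining condensates lie in the dephased set
\begin{equation}
R_{in}=\{(1-\delta)g(U)\le\omega,\ \ w\le-1+5\delta\}.
\end{equation}
On $R_{in}$ we have $|U|\le4\omega$ and $|s-s_L|\le\sqrt{10\delta}$.

Physically, one sideband of the modulation captures the repulsive condensates and the other captures the attractive ones. The small bias keeps the mean tunneling off resonance at $U=0$, and it is the origin of the asymmetry of $g$.

\bigskip\noindent
\emph{Tool 2: Weak narrow-band pulses.} Given a locked family and a positive integer $n$, let $t_0=2\pi n/\nu$. For $0\le t\le t_0$ set
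\begin{equation}
\begin{gathered}
\epsilon=\epsilon_0(2t/t_0-1),\qquad\chi(t)=\int_0^t\epsilon\,dt',\\
\kappa=\frac{2\alpha}{t_0}\sum_{\sigma=\pm}m_\sigma\left[1+\cos(\chi+x_\sigma t)\right],
\end{gathered}
\label{weak}
\end{equation}
with switches $m_\pm\in\{0,1\}$. This pulse is admissible for small $\alpha>0$. Since $\chi(t_0)=0$, it restores the locked family when $\alpha=0$. The flow is smooth in $\alpha$ and in the initial state, so for every state
\begin{equation}
\Delta w=\alpha\rho\,\mathrm{Im}\left[e^{i\varphi}Q(Uw)\right]+O(\alpha^2),
\label{resp}
\end{equation}
where $Q(x)=\alpha^{-1}\int_0^{t_0}\kappa\,e^{i(\chi+xt)}dt$. For fixed $n$, the bound on the remainder and on its $\varphi$ derivative is uniform on $K\times S^2$ and for $\nu$ in compact subsets of $(0,\infty)$.

Expanding the cosine gives
\begin{equation}
Q(x)=\sum_\sigma\frac{m_\sigma}{t_0}\int_0^{t_0}e^{i(x-x_\sigma)t}dt+O\Big(\frac1{\sqrt{\epsilon_0t_0}}\Big),
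\label{Q}
\end{equation}
uniformly in $x$. Indeed, every omitted term has a phase $\Phi$ with $\ddot\Phi\ge2\epsilon_0/t_0$, and van der Corput's lemma \cite{Stein} states that $|\int e^{i\Phi}dt|\le8/\sqrt{\min\ddot\Phi}$. Each term of the sum in Eq.~(\ref{Q}) has modulus at most $\min\{1,2/(t_0|x-x_\sigma|)\}$. For large $n$ the pulse thus addresses only frequencies close to $x_\pm$.

\bigskip\noindent
\emph{Tool 3: Phase imprinting.} Let $\Gamma$ and $\Gamma'$ be locked families that differ only in their phases $\varphi(U)$. Then, for every dephased set $R$,
\begin{equation}
\Gamma\cup R\to\Gamma'\cup R .
\label{imprint}
\end{equation}

To prove this, consider the circles $w=w(U)$ on which $\Gamma$ lies. Call a continuous map $\varphi\mapsto f(U,\varphi)$ of these circles \emph{realizable} if admissible pulses approximate it uniformly while changing $w$ arbitrarily little on all of $K\times S^2$. Compositions and uniform limits of realizable maps are realizable. Every constant shift of $\varphi$ is realizable, using $\kappa=0$ and a small constant bias during a large multiple of $2\pi/\nu$.

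Now apply the pulse (\ref{weak}) and then let the system evolve freely for a time $\tau/\alpha$, chosen to be a multiple of $2\pi/\nu$. The non-linearity converts the small change (\ref{resp}) into the finite phase $U\Delta w\,\tau/\alpha$. Letting $\alpha\to0$ at fixed $\tau>0$ shows that
\begin{equation}
\varphi\mapsto\varphi+\tau U\rho\,\mathrm{Im}(e^{i\varphi}Q_\sigma),\qquad\sigma=\mathrm{sgn}\,U,
\end{equation}
is realizable, where $Q_\pm=Q(x_\pm)$. Iterating with small $\tau$, as in Euler's method, realizes the flow of the vector field
\begin{equation}
U\rho\,\mathrm{Im}(e^{i\varphi}Q_\sigma)\,\partial_\varphi .
\label{field}
\end{equation}
Conjugation by a constant shift multiplies $(Q_+,Q_-)$ by an arbitrary phase factor. In particular, this flow can be reversed.

Consider the combinations of $\partial_\varphi$, $\cos\varphi\,\partial_\varphi$, and $\sin\varphi\,\partial_\varphi$ with coefficients continuous in $U$. Those whose flows are realizable in both time directions form a real Lie algebra, by the product and commutator formulas for exponentials. These formulas converge uniformly in $U$, because the three fields span $\mathfrak{sl}(2,\mathbb R)$ and the coefficients are bounded.

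By Eq.~(\ref{Q}), for large $n$ the switches $(1,0)$ and $(0,1)$ give linearly independent vectors $(Q_+,Q_-)\in\mathbb C^2$. The algebra therefore contains the field (\ref{field}) for every pair $(Q_+,Q_-)$. In particular it contains
\begin{equation}
X=y\cos\varphi\,\partial_\varphi,\qquad Y=y\sin\varphi\,\partial_\varphi,
\end{equation}
where $y=U\rho$ for $U>0$ and $y=0$ for $U<0$. The identities
\begin{equation}
[y^{2k}X,Y]=y^{2k+2}\partial_\varphi,\qquad[y^{2k}\partial_\varphi,Y]=y^{2k}X
\end{equation}
show by induction that it contains $y^{2k}\partial_\varphi$ for all $k\ge1$.

On the repulsive interval, $y^2=U^2-x_+^2$ is positive and strictly increasing. By the Weierstrass theorem, any continuous $U$-dependent shift of $\varphi$ is realizable there, with the attractive interval left untouched. The same holds with the two intervals exchanged. Since $w$ changes arbitrarily little, points of $R$ remain arbitrarily close to $R$. This proves Eq.~(\ref{imprint}).

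\section{Control Protocols}

Both protocols below use a \emph{central pulse} with $\epsilon=0$, $\kappa=\kappa_0$, and duration $\beta/\kappa_0$, where $0<\beta<\pi$. Let $F(U,w,\varphi)$ be the imbalance that it produces from the state $(w,\varphi)$. For $U=0$ the pulse is a rigid rotation about the $u$ axis, so
\begin{equation}
F(0,w,\varphi)=w\cos\beta+\rho\sin\varphi\sin\beta .
\label{rigid}
\end{equation}
For every $U$ it leaves the two states $(\pm1,0,0)$ fixed.

\subsection{Equal Splitting of a BEC}

Apply the chirp (\ref{chirp}), followed by the central pulse with $\beta=\pi/2$. By the two properties just noted, $F$ vanishes whenever $v=0$ and $Uw=0$. On $\Gamma_{in}\cup R_{in}$ we have $|v|\le\sqrt{10\delta}$ and $|Uw|\le4\omega$. Since $F$ is continuous on the compact set $K\times S^2$, it is uniformly small on $\Gamma_{in}\cup R_{in}$ when $\delta$ and $\omega$ are small. Taking $a$ small then proves Eq.~(\ref{main}) for $w_*=0$.

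The mechanism is geometrical. The chirp places all condensates near the great circle $v=0$. Those with appreciable $|U|$ are already split and sit on the rotation axis. The others are almost linear, and the rotation carries their great circle onto the equator.

\subsection{Transport and Arbitrary Splitting Ratios}

It suffices to prove the theorem for $0<|w_*|<1$, since these values are dense in $[-1,1]$. Fix $\zeta<\eta/2$ with $0<2\zeta<\min(|w_*|,1-|w_*|)$, and set $\delta=\zeta^2/16$ and $\cos\beta=-w_*$. After the chirp we proceed in three steps.

\medskip\noindent
\emph{Step 1: Rotation without loss of locking.} We look for phases at which the central pulse multiplies $w$ by exactly $\cos\beta$. Let $G=F-w\cos\beta$, and consider the compact set
\begin{equation}
\mathcal C=\{0\le U\le U_*,\ -1+\delta\le w\le0,\ Uw=0\}.
\end{equation}
On $\mathcal C$ we have $G=0$ at $\varphi=0$. We claim that $\partial_\varphi G>0$ there. For $U=0$, Eq.~(\ref{rigid}) gives $\partial_\varphi G=\rho\sin\beta$. For $w=0$, the linearization about $(1,0,0)$ reads $\dot v=(U-\kappa_0)w$, $\dot w=\kappa_0v$, and gives
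\begin{equation}
\partial_\varphi G=\frac{\sin\beta q}{q},\qquad q=\sqrt{1-U/\kappa_0}.
\end{equation}
This is positive for all $U\ge0$, because $\beta<\pi$ and $q$ either lies in $[0,1]$ or is imaginary.

By the implicit function theorem and compactness, $G=0$ has a unique small root $\varphi(U,w)$, continuous on a neighborhood of $\mathcal C$. For small $\omega$ this neighborhood contains the points $(|U|,w)$ of $\Gamma_{in}$, since they obey $|Uw|\le3\omega$. For $U<0$, the symmetry (\ref{sym1}) provides the root $\pi-\varphi(|U|,w)$.

We imprint these phases with Tool~3 and apply the central pulse. The image of the family is again a locked family,
\begin{equation}
\Gamma_0:\quad w=w_*\,\omega/g(U),
\end{equation}
now of frequency $\nu_0=|w_*|\omega$.

On $R_{in}$ the final state differs from the rigidly rotated one by at most $|U|\beta/\kappa_0$, and the rigid rotation takes $s_L$ to imbalance $w_*$. Hence, for small $\omega$,
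\begin{equation}
|F-w_*|\le\sqrt{10\delta}+4\pi\omega/\kappa_0\le\zeta .
\end{equation}
We now fix $\omega$. Let $R_0$ be the image of $R_{in}$ together with all its phase shifts. We have shown that $K\times\{s_L\}\to\Gamma_0\cup R_0$.

\medskip\noindent
\emph{Step 2: Raising the locking frequency.} By the symmetry (\ref{sym2}) we may assume from here on that $w_*>0$. Put
\begin{equation}
\begin{gathered}
b=(1-\delta)w_*,\qquad c=\sqrt{1-w_*^2}\big/w_*,\\
\nu_j=(1+c\alpha)^j\nu_0 .
\end{gathered}
\end{equation}
At stage $j$ we have a dephased set $R_j$ and a locked family $\Gamma_j$, on which $w=\nu_j/g(U)$ over the domain $b\,g(U)\ge\nu_j$. We imprint suitable phases and apply the pulse (\ref{weak}) for $\nu=\nu_j$ and $m_+=m_-=1$.

The family is locked at $\nu_{j+1}$ afterwards if $\Delta w=c\alpha w$. By Eq.~(\ref{resp}) this means
\begin{equation}
\mathrm{Im}(e^{i\varphi}Q_\sigma)+O(\alpha)=cw/\rho .
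\label{match}
\end{equation}
The right-hand side is at most $cb/\sqrt{1-b^2}<1$, and $Q_\sigma\to1$ as $n\to\infty$. For large $n$ and then small $\alpha$, Eq.~(\ref{match}) therefore has a unique root near $\arcsin(cw/\rho)$, continuous in $U$. The same $n$ and $\alpha$ serve for all $\nu_j\in[\nu_0,U_*]$. These roots are the phases that we imprint.

The part of the new family with $b\,g(U)\ge\nu_{j+1}$ is $\Gamma_{j+1}$. The part with $b\,g(U)\le\nu_{j+1}$ is \emph{released}. Together with the image of $R_j$, and with all phase shifts, it forms $R_{j+1}$. Thus
\begin{equation}
\Gamma_j\cup R_j\to\Gamma_{j+1}\cup R_{j+1}.
\end{equation}
The locked family is empty after a finite number $J$ of stages. For small $\alpha$,
\begin{equation}
\alpha J\le A_0\equiv1+(2/c)\ln(U_*/\nu_0).
\end{equation}

At release $b\le w\le(1+c\alpha)b$. For small $\alpha$, every condensate therefore enters the sets $R_j$ with $|w-w_*|\le\zeta$, and it satisfies $b\,g(U)\le\nu_j$ from then on. This includes the members of $R_0$.

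\medskip\noindent
\emph{Step 3: The released condensates stay in place.} We must show that the later pulses cannot move a released condensate far, whatever its phases. For $w>0$ define the logarithmic detuning $\ell=\ln[g(U)w/\nu_j]$, with $\ell=-\infty$ at $U=0$. Given $d,\gamma\in(0,1)$, Eqs.~(\ref{resp}) and (\ref{Q}) show that, for large $n$ and then small $\alpha$, each stage obeys
\begin{align}
|\Delta w|&\le\alpha(\rho+\gamma)\le2\alpha&&\text{always},\label{b1}\\
|\Delta w|&\le\alpha\gamma&&\text{if }|\ell|\ge d.\label{b2}
\end{align}
Let $h>0$ be the difference between $c$ and the value of $\rho/w$ at $w=w_*+\zeta$. We choose
\begin{equation}
d\le\min\Big\{\ln\frac{b}{w_*-\zeta},\ \frac{h\zeta}{24}\Big\},\qquad
\gamma\le\min\Big\{\frac{\zeta}{3A_0},\ \frac{hw_*}{4}\Big\},
\end{equation}
then $n$, and finally $\alpha\le\min\{\zeta/12,\,h/(2c^2)\}$.

Consider a run of consecutive stages that start with $0<w<w_*-\zeta$. During the run $\ell\le\ln(w/b)\le-d$, so Eq.~(\ref{b2}) applies. Including the stage that led into this region, $w$ falls below $w_*-\zeta$ by at most $2\alpha+A_0\gamma<\zeta$. In particular $w$ stays positive.

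Consider next a run of stages that start with $w>w_*+\zeta$. For $U=0$, Eq.~(\ref{b2}) always applies. For $U\ne0$ the resonance moves faster than the condensate can follow. Indeed $\rho/w\le c-h$, so Eq.~(\ref{b1}) gives
\begin{equation}
\Delta\ell\le\alpha\,\frac{\rho+\gamma}{w}-\ln(1+c\alpha)\le-\frac{h\alpha}2 .
\end{equation}
At most $1+4d/(h\alpha)$ stages of the run can then have $|\ell|<d$. Using Eq.~(\ref{b1}) for these and Eq.~(\ref{b2}) for the others, $w$ exceeds $w_*+\zeta$ by at most
\begin{equation}
4\alpha+8d/h+A_0\gamma\le\zeta .
\end{equation}

Therefore $|w-w_*|\le2\zeta<\eta$ on $R_J$. By transitivity $K\times\{s_L\}\to R_J$, which completes the proof of the theorem.

\subsection{Second Quantization}

As noted in Ref.~\cite{Ottaviani}, a vanishing mean imbalance does not distinguish a split BEC from a NOON state. For the present pulses the question can be settled by a Gronwall estimate of the kind used in derivations of mean-field equations \cite{Pickl}.

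In terms of the collective spin $\hat J$, with $2\hat J_z=\hat n_R-\hat n_L$, the $N$-atom Hamiltonian is
\begin{equation}
\hat H=\kappa\hat J_x+\epsilon\hat J_z+(U/N)\hat J_z^2 .
\end{equation}
Let $\hat s=2\hat J/N$, let $s(t)$ solve Eqs.~(\ref{bloch}), and define
\begin{equation}
D=\langle|\hat s-s|^2\rangle=2+2/N-2s\cdot\langle\hat s\rangle .
\end{equation}
With all atoms in the left well, initially $D=2/N$. The Heisenberg equations give
\begin{equation}
\dot D=-U\big\langle\{\hat s_z-w,\ (s\times e_z)\cdot(\hat s-s)\}\big\rangle\le|U|D .
\end{equation}
The inequality holds because the anticommutator involves two orthogonal components of $\hat s-s$ and $|s\times e_z|\le1$.

Let $T$ be the duration of the pulse of the theorem, which does not depend on $N$. Chebyshev's inequality yields
\begin{equation}
\mathrm{Prob}\Big(\Big|\frac{n_R-n_L}{N}-w_*\Big|>2\eta\Big)\le\frac{2e^{U_*T}}{N\eta^2}
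\label{many}
\end{equation}
for all $U\in K$. For large $N$ the prescribed ratio is thus obtained in almost every run, and a NOON state is excluded.

\section{Conclusions}

We have shown that self-trapping limits adiabatic following but does not limit the robust control of populations. Following the dark variable requires $|U|\le\max(2\Omega_0,\epsilon_0)$. Under the same bounds on the controls, one pulse produces any chosen imbalance, to any accuracy, throughout any bounded interval of non-linearities. For equal splitting, a chirped barrier followed by one rectangular pulse is enough.

These results establish what is possible in the two-mode model, and they are not optimized for an experiment. The general protocol involves nested limits and can be extremely long. We have not estimated its duration, and the atom number required by Eq.~(\ref{many}) grows exponentially with it. The pulses are robust against a constant unknown $U$, while for other errors we only have continuity. Finally, the theorem fixes the populations but not the relative phase, which adiabatic splitting does fix inside its plateau. It would be interesting to find the shortest pulse achieving Eq.~(\ref{main}) and to decide whether the phase can be prescribed as well.

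\appendix
\section{AUTORESONANT LOCKING}

Here we prove Eq.~(\ref{lock}). The rate $\mu=a^{7/5}$ is slow compared with the known capture threshold $\mu\propto a^{4/3}$ \cite{Fajans}, but fast enough that the non-resonant parts of the drive do not accumulate.

By the symmetry (\ref{sym1}) it suffices to treat $U\ge0$ with $\epsilon=\pm\omega$. The quantity $E=\epsilon+\dot\psi$ decreases at rate $\mu$ from $E_f+U_*$ to $E_f=2\omega+\epsilon$, which equals $3\omega$ or $\omega$. All constants below may depend on $\delta$, $\omega$, and $U_*$, but not on $a$ or $U$.

\medskip\noindent
\textsl{Case 1}. Let $(1-\delta)U\le E_f$. We show that $w\le-1+5\delta$ at all times. We have
\begin{equation}
\dot w=a\rho\sum_{k=-1}^{1}c_k\sin(\varphi+k\psi),\qquad c_0=2,\quad c_{\pm1}=1,
\end{equation}
with detunings $\Delta_k=\epsilon+Uw+k\dot\psi$. Consider the two bands $1+w\in[2\delta,3\delta]$ and $1+w\in[4\delta,5\delta]$. In both, $\Delta_1\ge\omega\delta$ and $\Delta_{-1}\le-\omega$. In at least one of them $|\Delta_0|\ge\omega\delta/4$. This is clear for $U\le\omega/2$, and otherwise $\Delta_0$ changes by at least $\omega\delta/2$ across the gap between the bands.

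Inside that band, the function
\begin{equation}
W=w+a\rho\sum_kc_k\frac{\cos(\varphi+k\psi)}{\Delta_k}
\end{equation}
obeys $W=w+O(a)$ and $\dot W=O(a^2+a\mu)$. During any visit it changes by $O(a^2/\mu)=O(a^{3/5})$. For small $a$ the band cannot be crossed.

\medskip\noindent
\textsl{Case 2}. Let $(1-\delta)U\ge E_f$. We show that the final state tends to $(w,\varphi)=(-E_f/U,\pi)$, uniformly in $U$.

\smallskip
\emph{Approach to resonance.} The detuning $\Delta=E-U$ starts at or above $\omega$ and ends below zero. We first follow the motion until $\Delta=\sqrt a$. With $z=u+iv$ and $I=1+w$,
\begin{equation}
\dot z=i(\epsilon-U)z+i\kappa+iI(Uz-\kappa),
\end{equation}
and $I\le|z|^2$ for $w\le0$. Let $z_0$ solve this equation without its last term, starting from zero. Of the three terms of $\kappa=a(e^{-i\psi}+2+e^{i\psi})$, the first is detuned by $\Delta$ and the others by at least $2\omega$. Two integrations by parts give
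\begin{equation}
z_0=-\frac a\Delta e^{-i\psi}+O\Big(a+\frac{a\mu}{\Delta^3}\Big)=O\Big(\frac a\Delta\Big).
\end{equation}

The difference $\xi=z-z_0$ satisfies
\begin{equation}
\dot\xi=i(\epsilon-U+UI)\xi+iI(Uz_0-\kappa).
\end{equation}
The first term does not change $|\xi|$. As long as $|\xi|\le a/\Delta$, we thus have $d|\xi|/dt=O(a^3/\Delta^3)$, and hence
\begin{equation}
|\xi|=O\Big(\frac{a^3}{\mu\Delta^2}\Big)=\frac a\Delta\,O(a^{1/10}).
\end{equation}
The assumed bound therefore persists, and at $\Delta=\sqrt a$
\begin{equation}
ze^{i\psi}=-\sqrt a\,[1+O(a^{1/10})].
\label{entry}
\end{equation}

\smallskip
\emph{Removal of the non-resonant terms.} In terms of $\vartheta=\varphi+\psi-\pi$, the Hamiltonian is $H_0+H_1$, with
\begin{align}
H_0&=Ew+\tfrac12Uw^2-a\rho\cos\vartheta,\\
H_1&=-a\rho\,[2\cos(\vartheta-\psi)+\cos(\vartheta-2\psi)].
\end{align}
Let $x=E+Uw$. Since $\dot\psi\ge2\omega$, the function
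\begin{equation}
S=a\rho\Big[\frac{2\sin(\vartheta-\psi)}{x-\dot\psi}+\frac{\sin(\vartheta-2\psi)}{x-2\dot\psi}\Big]
\end{equation}
is smooth on the part of the sphere where $|x|\le\omega$, the pole included. It solves $(x\partial_\vartheta+\dot\psi\,\partial_\psi)S=-H_1$. The canonical transformation generated by $S$ displaces points by $O(a)$ and removes $H_1$. It leaves a remainder whose gradient on the sphere is $O(a^2+a\mu)=O(a^2)$. We use the new variables from now on. Equation~(\ref{entry}) remains valid for them.

\smallskip
\emph{Phase locking.} The minimum of $H_0$ lies at $\vartheta=0$ and $w=w_c$, where
\begin{equation}
E+Uw_c+aw_c/\rho_c=0,\qquad\rho_c=\rho(w_c).
\label{center}
\end{equation}
The derivative of the left-hand side is $M(w_c)$, with $M(w)=U+a/\rho^3>0$. Thus the root is unique and negative, and $\dot w_c=\mu/M(w_c)>0$.

At $\Delta=\sqrt a$, Eq.~(\ref{center}) gives $\rho_c=\sqrt a\,[1+O(\sqrt a)]$, and $\rho_c$ increases afterwards. Consequently $E+Uw_c=O(\sqrt a)$ from then on, and $w_c$ stays bounded away from zero.

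Let $p=w-w_c$ and $V=H_0(w,\vartheta)-H_0(w_c,0)$, that is,
\begin{equation}
\begin{split}
V={}&\int_0^p(p-p')M(w_c+p')\,dp'\\
&+a\rho(w_c+p)(1-\cos\vartheta).
\end{split}
\label{V}
\end{equation}
Put $P=p\sqrt{M(w_c)/(a\rho_c)}$, so that $|p|\le|P|\rho_c^2$. By Eq.~(\ref{entry}), $P$ and $\vartheta$ are initially $O(a^{1/10})$. We claim that they never leave the disk
\begin{equation}
P^2+\vartheta^2\le r^2,\qquad r=a^{1/20}.
\end{equation}

Inside this disk we have $w<0$, $|x|<\omega$, and $\rho=\rho_c[1+O(r)]$. The equations of motion read
\begin{equation}
\begin{aligned}
\dot p&=-\partial_\vartheta(V+\dot w_c\vartheta)+O(a^2\rho_c),\\
\dot\vartheta&=\partial_p(V+\dot w_c\vartheta)+O(a^2/\rho_c).
\end{aligned}
\label{motion}
\end{equation}
We monitor the scaled energy
\begin{equation}
\mathcal E=\frac V{a\rho_c}+\Lambda\vartheta,\qquad
\Lambda=\frac{\dot w_c}{a\rho_c}=\frac{\mu}{aU\rho_c+a^2/\rho_c^2}.
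\end{equation}
As a function of $\rho_c$, $\Lambda$ has a single maximum, of order $\mu/a^{4/3}=a^{1/15}$. Both $\Lambda$ and its total variation in time are therefore $o(r)$. It follows that
\begin{equation}
\mathcal E=\tfrac12(P^2+\vartheta^2)+o(r^2)
\label{coercive}
\end{equation}
in the disk, and that initially $\mathcal E=o(r^2)$.

The Hamiltonian terms of Eqs.~(\ref{motion}) do not change $\mathcal E$. There are four other contributions.

(i) At fixed $p$, the first term of Eq.~(\ref{V}) divided by $a\rho_c$ does not increase in time. This is because $w_c$ and $\rho_c$ increase, while $M$ is decreasing for $w<0$.

(ii) The second term gives $(\rho/\rho_c)(1-\cos\vartheta)$. At fixed $p$,
\begin{equation}
\partial_t\ln\frac{\rho}{\rho_c}=\dot w_c\Big(\frac{|w|}{\rho^2}-\frac{|w_c|}{\rho_c^2}\Big)=O(r)\,\frac{\dot w_c}{\rho_c^2}.
\end{equation}
Its total contribution is $O[r^3\ln(1/a)]=o(r^2)$.

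(iii) The term $\dot\Lambda\vartheta$ contributes at most $r$ times the total variation of $\Lambda$, which is $o(r^2)$.

(iv) The remainders in Eqs.~(\ref{motion}) contribute at a rate of order
\begin{equation}
r\Big[a^{3/2}\sqrt{M(w_c)\rho_c}+\frac{a^2}{\rho_c}\Big]=O(ra^{3/2}),
\end{equation}
where we used $\rho_c\ge\sqrt a/2$. Over a time at most $U_*/\mu$, this adds up to $O(ra^{1/10})=o(r^2)$.

Thus $\mathcal E\le o(r^2)$ up to any first exit from the disk, whereas Eq.~(\ref{coercive}) requires $\mathcal E=r^2/2+o(r^2)$ on its boundary. For small $a$ there is no exit. At the final time $\psi=0$, so $w=-E_f/U+O(r)$ and $\varphi=\pi+O(r)$. Undoing the $O(a)$ change of variables completes the proof of Eq.~(\ref{lock}).

\end{document}
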